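\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=2.75cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Db}{\mathrm{D^b}}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\RHom}{\mathrm{R}\mathcal{H}om}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bL}{\mathbf{L}}
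\newcommand{\AX}{\mathcal{A}_X^{\mu_n}}

\begin{document}

\title[Cyclic covers: parabolic chains]{Cyclic covers: parabolic chains and equivariant Kuznetsov components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\to Y$ be a cyclic cover of degree $n$ with branch divisor $Z$, over a base with a rectangular Lefschetz decomposition. For degrees of $Z$ beyond the range treated by Kuznetsov and Perry, Dell, Jacovskis and Rota decomposed the equivariant Kuznetsov component of $X$ into $n-1$ copies of a category $\cA_Z\supset\Db(Z)$. We give a short direct proof of their theorem. It reads semiorthogonality and generation off a chain of $n$ complexes on $Y$, and does not use the known decompositions of the ambient equivariant derived category.

The same argument gives the theorem of Kuznetsov and Perry.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{KP17}, Kuznetsov and Perry relate the Kuznetsov component of a cyclic cover to that of its branch divisor, under an upper bound on the degree of the divisor. Dell, Jacovskis and Rota \cite{DJR23} go beyond this bound, and apply the resulting decomposition to categorical Torelli problems for Fano threefolds. This paper gives a simpler proof of their decomposition.

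Let $Y$ be a variety or a proper Deligne--Mumford stack, with a line bundle $\cO_Y(1)$ and an admissible subcategory $\cB\subset\Db(Y)$ giving a semiorthogonal decomposition
\begin{equation}\label{eq:lefschetz}
\Db(Y)=\langle\cB,\cB(1),\dots,\cB(m-1)\rangle .
\end{equation}
Let $f\colon X\to Y$ be the cyclic cover of degree $n$ branched along a Cartier divisor $Z\in|\cO_Y(nd)|$, where $d>0$ and $M\coloneqq m-(n-1)d>0$. The \emph{Kuznetsov component} of $X$ is
\[
\cA_X\coloneqq\langle f^*\cB,\dots,f^*\cB(M-1)\rangle^\perp\subset\Db(X).
\]
Write $j\colon Z\to X$ for the ramification divisor and $\rho_k$, $k\in\mathbf Z/n$, for the characters of the covering group $\mu_n$. The category attached to $Z$ in \cite{DJR23} is
\[
\cA_Z\coloneqq\langle j_*\Db(Z)\otimes\rho_0,\ f^*\cB(M-d)\otimes\rho_1,\dots,f^*\cB(-1)\otimes\rho_1\rangle\subset\Db(X)^{\mu_n}.
\]
We prove their main theorem \cite[Theorems 1.1 and 3.4]{DJR23}, with the same hypotheses and the same functors.

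\begin{theorem}[= Theorem \ref{thm:main}]\label{thm:intro}
If $0<M<d$, then $\cA_Z$ admits fully faithful embeddings $\Phi_0,\dots,\Phi_{n-2}$ into $\AX$ whose images form a semiorthogonal decomposition
\[
\AX=\langle\Phi_0(\cA_Z),\dots,\Phi_{n-2}(\cA_Z)\rangle .
\]
\end{theorem}

The idea is to work on $Y$. Given an equivariant complex $E$ on $X$, let $E_k\in\Db(Y)$ be the complex of its invariant sections with a pole of order at most $k$ along the ramification divisor. These complexes form a chain
\[
E_0\longrightarrow E_1\longrightarrow\cdots\longrightarrow E_{n-1}.
\]
Group the terms of \eqref{eq:lefschetz} into $n$ \emph{windows} of length $M$, separated by $n-1$ \emph{gaps} of length $d-M$. By adjunction, $E$ lies in $\AX$ exactly when each $E_k$ is orthogonal to the $k$-th window. Likewise, $E$ is orthogonal to $\cA_Z\otimes\rho_k$ exactly when the $k$-th arrow is invertible and its target is orthogonal to the $k$-th gap. If $E$ has all these properties, its chain is constant and orthogonal to the whole of $\Db(Y)$, so $E=0$. This gives generation. The other assertions follow by applying the same two criteria to the chain of $\Phi_0(A)$, for $A\in\cA_Z$.

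\subsection{Related works}
The proof in \cite{DJR23} adapts that of \cite[Section 6]{KP17}, and it is the only proof of Theorem \ref{thm:intro} in this generality that we know of. It has three inputs:
\begin{enumerate}
\item a decomposition of $\Db(X)^{\mu_n}$ into $\Db(Y)$ and $n-1$ copies of $\Db(Z)$, whose fullness is proved by d\'evissage along $Z$ \cite[Theorem 4.1]{KP17};
\item a second decomposition of $\Db(X)^{\mu_n}$, obtained from one of $\Db(X)$ \cite[Lemma 5.1]{KP17} by Elagin's descent theorem \cite{Ela12};
\item a formula for right mutations through the copies of $\Db(Z)$ \cite[Lemma 6.1]{KP17}.
\end{enumerate}
A sequence of right mutations and a sequence of left mutations then bring the first decomposition into a form that can be compared with the second. We need neither decomposition, nor the mutation formula, nor the two sequences of mutations. From (1) we keep only the full faithfulness of pullback and pushforward, which is proved in a few lines in Lemma \ref{lem:chain}.

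The decomposition (1) goes back to Collins--Polishchuk \cite{CP10} and Ishii--Ueda \cite{IU15}. It has other proofs in the language of root stacks \cite{BLS16,BD23,Zha23}; substituting one of these leaves the rest of the argument above unchanged. For covers of weighted projective spaces, Hirano and Ouchi \cite[Section 5.1]{HO23} obtain an analogue of Theorem \ref{thm:intro} through matrix factorizations. Jacovskis and Meinsma \cite{JM26} treat certain double covers with non-rectangular base, again by comparing decompositions of the equivariant derived category.

The chain $E_\bullet$ is a classical construction. For sheaves, it is the parabolic structure in the correspondence of Biswas \cite{Bis97} and Borne--Vistoli \cite{BV12}, and it also appears as Lenzing's $p$-cycle construction. The closest use of it to ours is by Lerner and Oppermann \cite[Section 3]{LO15}, who compute adjoint functors on such chains in order to test rigidity and cogeneration of cotilting objects. Lemma \ref{lem:chain} collects derived versions of formulas of this kind, and we claim no novelty for it. The category $\cA_Z$, the functors $\Phi_k$ and the grouping of the terms of \eqref{eq:lefschetz} come from \cite{DJR23}, following \cite{KP17}. Our contribution is the direct argument of Section \ref{ssec:main}.

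\subsection*{Structure of the paper}
Section \ref{sec:prelim} records the general facts that we use. Section \ref{sec:covers} introduces chains, proves Theorem \ref{thm:intro}, and ends with the range $M\geq d$. We do not revisit the Hodge-theoretic applications in \cite{DJR23}.

\subsection*{Notation and conventions}
The ground field is $\mathbf C$, and $\Db$ denotes the bounded derived category of coherent sheaves. Functors are derived, and subcategories are strictly full and triangulated. None of $X$, $Y$, $Z$ is assumed smooth. We take $n\geq2$, since for $n=1$ one has $\cA_X=0$ and there is nothing to prove.

\section{Preliminaries on semiorthogonal decompositions}\label{sec:prelim}

Let $\cT$ be a triangulated category. For a subcategory $\cC$, we write $\cC^\perp$ for the subcategory of objects $E$ with $\Hom(\cC,E)=0$. A sequence $\cC_1,\dots,\cC_r$ is \emph{semiorthogonal} if $\cC_a\subset\cC_b^\perp$ for $a<b$. It is a \emph{semiorthogonal decomposition} if, in addition, the subcategory $\langle\cC_1,\dots,\cC_r\rangle$ that it generates is $\cT$.

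A subcategory $\cC$ is \emph{right admissible} if its inclusion has a right adjoint. Equivalently \cite[Section 1]{BK89}, every $E\in\cT$ fits into a triangle
\begin{equation}\label{eq:mutation}
C\to E\to E',\qquad C\in\cC,\quad E'\in\cC^\perp .
\end{equation}
This triangle is unique and functorial, and $\bL_\cC(E)\coloneqq E'$ defines the exact functor of \emph{left mutation}. Since adjoints compose, a fully faithful exact functor with a right adjoint takes right admissible subcategories to right admissible subcategories. We also need the following standard fact.

\begin{lemma}\label{lem:formal}
Let $\cC_1,\dots,\cC_r$ be a semiorthogonal sequence of right admissible subcategories of $\cT$. Then $\cC=\langle\cC_1,\dots,\cC_r\rangle$ is right admissible. In particular, $\cC=\cT$ if $\cC^\perp=0$.
\end{lemma}

\begin{proof}
Put $E'=\bL_{\cC_1}\cdots\bL_{\cC_r}(E)$. The cone of $E\to E'$ lies in $\cC$ by the octahedral axiom. Moreover $E'\in\cC^\perp$, because $\bL_{\cC_a}$ preserves $\cC_b^\perp$ for $a<b$. This gives \eqref{eq:mutation}.
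\end{proof}

\subsection{Equivariant complexes}
As usual, we identify $\Db(X)^{\mu_n}$ with the bounded derived category of equivariant coherent sheaves (see \cite{Ela14} or \cite[Section 3.2]{KP17}). Its subcategory $\AX$ consists of the objects whose underlying complex lies in $\cA_X$, so it is stable under twisting by characters. On a space with trivial action, an equivariant complex is the direct sum of its $\rho_k$-isotypic parts, which we call its parts of \emph{weight} $k$.

For an invariant Cartier divisor $j\colon Z\to X$, the functor $j_*$ has a right adjoint $j^!$, and
\begin{equation}\label{eq:shriek}
j_*j^!E\simeq\RHom(j_*\cO_Z,E),
\end{equation}
with counit induced by $\cO_X\to j_*\cO_Z$ \cite[III.6]{Har66}. Indeed, $j^!$ is the derived functor of taking the subsheaf annihilated by the ideal of $Z$. This description applies equally to equivariant sheaves and on stacks. The functor $j^!$ preserves bounded coherent complexes because $j_*\cO_Z$ has a two-term resolution by line bundles.

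\section{Cyclic covers and parabolic chains}\label{sec:covers}

\subsection{The chain of an equivariant complex}
Let $f\colon X\to Y$ be as in the introduction, and let $i=f\circ j\colon Z\to Y$. By construction, $f$ is finite and flat, with
\begin{equation}\label{eq:algebra}
f_*\cO_X=\bigoplus_{k=0}^{n-1}\cO_Y(-kd)\otimes\rho_k .
\end{equation}
The tautological $n$-th root $y$ of the equation of $Z$ is an invariant section of $\cN\coloneqq\cO_X(d)\otimes\rho_{-1}$. Locally, $y^k$ generates the $k$-th summand of \eqref{eq:algebra}. The section $y$ cuts out the ramification divisor, so there is an exact sequence
\begin{equation}\label{eq:koszul}
0\to\cN^{-1}\xrightarrow{\ y\ }\cO_X\to j_*\cO_Z\to0 .
\end{equation}
As in \cite{KP17}, for $F\in\Db(Y)$ and $G\in\Db(Z)$ we put
\[
f_k^*F\coloneqq f^*F\otimes\rho_k,\qquad j_{k*}G\coloneqq j_*G\otimes\rho_k .
\]
The right adjoints $f_{k*}$ and $j_k^!$ of these functors are the weight $k$ parts of $f_*$ and $j^!$.

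\begin{definition}
The \emph{chain} of $E\in\Db(X)^{\mu_n}$ is the diagram in $\Db(Y)$
\[
E_0\xrightarrow{\ y_0\ }E_1\xrightarrow{\ y_1\ }\cdots\xrightarrow{\ y_{n-2}\ }E_{n-1},
\qquad E_k\coloneqq f_{0*}(E\otimes\cN^k)=(f_{k*}E)(kd),
\]
whose arrows are multiplication by $y$.
\end{definition}

The functors $E\mapsto E_k$ are exact, and the $y_k$ are natural transformations between them. Forgetting the group action, we have
\begin{equation}\label{eq:sum}
f_*E=\bigoplus_{k=0}^{n-1}E_k(-kd).
\end{equation}
As $f$ is finite, an object whose chain vanishes is zero.

\begin{lemma}\label{lem:chain}
Let $E\in\Db(X)^{\mu_n}$, $F\in\Db(Y)$ and $G\in\Db(Z)$.
\begin{enumerate}
\item For $0\leq k\leq n-1$ we have $\Hom(f_k^*F,E)=\Hom(F(kd),E_k)$.
\item For $0\leq k\leq n-2$ there is a triangle $(i_*j_k^!E)(kd)\to E_k\xrightarrow{y_k}E_{k+1}$. Hence $E\in(j_{k*}\Db(Z))^\perp$ if and only if $y_k$ is invertible.
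\item The objects on the left below have the chains on the right:
\[
\begin{array}{l@{\qquad}c@{\;}c@{\;}l}
f_0^*F & F & = & F=\cdots=F,\\[2pt]
f_1^*(F(-d)) & F(-nd) & \to & F=\cdots=F,\\[2pt]
j_{0*}G & i_*G & \to & 0=\cdots=0.
\end{array}
\]
\item The functors $f_k^*$ and $j_{k*}$ are fully faithful.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is adjunction. For (2), apply $\RHom(-,E)$ to \eqref{eq:koszul}. By \eqref{eq:shriek}, this gives a triangle $j_*j^!E\to E\xrightarrow{y}E\otimes\cN$, and we take the $k$-th terms of the chains. Since $i_*$ is conservative, $y_k$ is invertible exactly when $j_k^!E=0$.

By \eqref{eq:algebra}, we have $f_{0*}\cN^k=\cO_Y\cdot y^k$ for $0\leq k\leq n-1$, and $f_{0*}\cN^{-1}=\cO_Y(-nd)$. As $f_1^*(F(-d))=f_0^*F\otimes\cN^{-1}$, the projection formula gives the first two rows of (3). The last row holds because $f_*j_{0*}G=i_*G$ has weight $0$.

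In (4) we may twist by a character and assume $k=0$. The unit $F\to f_{0*}f_0^*F$ is the isomorphism just computed. For $E=j_{0*}G$ we have $E_1=0$, so by (2) the counit induces an isomorphism $i_*j_0^!j_{0*}G\to i_*G$. This map is a left inverse of $i_*\eta$, where $\eta\colon G\to j_0^!j_{0*}G$ is the unit. Thus $i_*\eta$ is invertible, and so is $\eta$.
\end{proof}

Write $\cB([a,b])\coloneqq\langle\cB(a),\dots,\cB(b)\rangle$, and define the \emph{windows}
\[
\cW_k\coloneqq\cB([kd,kd+M-1])=\cW_0(kd),\qquad 0\leq k\leq n-1 .
\]
By adjunction, $E$ lies in $\AX$ if and only if $f_*E\in\cW_0^\perp$. So \eqref{eq:sum} gives our first criterion:
\begin{equation}\label{eq:testX}
E\in\AX\iff E_k\in\cW_k^\perp\ \text{ for all }0\leq k\leq n-1 .
\end{equation}
By Lemma \ref{lem:chain}(1), the $k$-th condition here says that $E\in(f_k^*\cW_0)^\perp$.

\subsection{The decomposition of \texorpdfstring{$\AX$}{the equivariant Kuznetsov component}}\label{ssec:main}
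Suppose that $0<M<d$, and define the \emph{gaps}
\[
\cG_k\coloneqq\cB([kd+M,kd+d-1])=\cG_0(kd),\qquad 0\leq k\leq n-2 .
\]
Since $m=(n-1)d+M$, the decomposition \eqref{eq:lefschetz} reads
\begin{equation}\label{eq:tiling}
\Db(Y)=\langle\cW_0,\cG_0,\cW_1,\cG_1,\dots,\cG_{n-2},\cW_{n-1}\rangle .
\end{equation}
In this notation, the categories and functors of \cite[Section 3.2]{DJR23} are
\begin{gather*}
\cA_Z=\langle j_{0*}\Db(Z),\,f_1^*(\cG_0(-d))\rangle,\qquad
\cP_k=\langle f_0^*\cW_0,\dots,f_k^*\cW_0\rangle,\\
\Phi_k=\bL_{\cP_k}(-\otimes\rho_k),\qquad 0\leq k\leq n-2,
\end{gather*}
where $\cP_k$ is denoted there by $\cB_X^{[0,k]}([0,M-1])$. Both generating sequences are semiorthogonal by Lemma \ref{lem:chain}(1) and (3): we have $(j_{0*}G)_1=0$, and
\[
\Hom(f_b^*\cW_0,f_a^*\cW_0)=\Hom(f_{b-a}^*\cW_0,f_0^*\cW_0)=\Hom(\cW_{b-a},\cW_0)=0
\]
for $0\leq a<b\leq k$. Hence $\cA_Z$ and $\cP_k$ are right admissible, by Lemmas \ref{lem:formal} and \ref{lem:chain}(4).

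The category $\cA_Z\otimes\rho_k$ is generated by $j_{k*}\Db(Z)$ and $f_{k+1}^*(\cG_0(-d))$. So Lemma \ref{lem:chain}(1) and (2) give our second criterion, for $0\leq k\leq n-2$:
\begin{equation}\label{eq:testZ}
E\in(\cA_Z\otimes\rho_k)^\perp\iff y_k\text{ is invertible and }E_{k+1}\in\cG_k^\perp .
\end{equation}

\begin{theorem}\label{thm:main}
Let $0<M<d$. For $0\leq k\leq n-2$, the functor $\Phi_k$ restricts to a fully faithful functor $\cA_Z\to\AX$, isomorphic to $\Phi_0(-)\otimes\rho_k$. The images form a semiorthogonal decomposition
\[
\AX=\langle\Phi_0(\cA_Z),\dots,\Phi_{n-2}(\cA_Z)\rangle .
\]
\end{theorem}

\begin{proof}
\emph{The images lie in $\AX$.} For $A\in\cA_Z$, the object $\Phi_0(A)$ is defined by a triangle
\begin{equation}\label{eq:phi}
f_0^*W\to A\to\Phi_0(A),\qquad W\in\cW_0,\quad \Phi_0(A)_0\in\cW_0^\perp .
\end{equation}
The objects $E$ such that
\[
y_1,\dots,y_{n-2}\text{ are invertible}\quad\text{and}\quad E_1,\dots,E_{n-1}\in\langle\cW_0,\cG_0\rangle
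\]
form a triangulated subcategory. By Lemma \ref{lem:chain}(3) it contains $f_0^*W$ and the generators of $\cA_Z$, so it contains $\Phi_0(A)$. By \eqref{eq:tiling}, the category $\langle\cW_0,\cG_0\rangle$ lies in $\cW_k^\perp$ and in $\cG_k^\perp$ for $k\geq1$. The criteria \eqref{eq:testX} and \eqref{eq:testZ} therefore give
\begin{equation}\label{eq:key}
\Phi_0(A)\in\AX,\qquad \Phi_0(A)\in(\cA_Z\otimes\rho_k)^\perp\quad\text{for }1\leq k\leq n-2 .
\end{equation}
Now twist \eqref{eq:phi} by $\rho_k$. The first term becomes $f_k^*W\in\cP_k$, and the last term stays in $\AX\subset\cP_k^\perp$. So the twisted triangle is the mutation triangle of $A\otimes\rho_k$. It shows that $\Phi_k(A)\simeq\Phi_0(A)\otimes\rho_k\in\AX$, naturally in $A$, and that
\begin{equation}\label{eq:adjunction}
\Hom(\Phi_k(A),E)=\Hom(A\otimes\rho_k,E)\qquad\text{for all }E\in\AX .
\end{equation}

\emph{Full faithfulness and semiorthogonality.} Let $A,A'\in\cA_Z$. The chain of $f_0^*W$ is constant with value $W\in\cG_0^\perp$, so $f_0^*W\in\cA_Z^\perp$ by \eqref{eq:testZ}. Thus \eqref{eq:phi} and \eqref{eq:adjunction} give
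\[
\Hom(A',A)\xrightarrow{\ \sim\ }\Hom(A',\Phi_0(A))\xleftarrow{\ \sim\ }\Hom(\Phi_0(A'),\Phi_0(A)).
\]
By naturality of \eqref{eq:phi}, this bijection is the map induced by $\Phi_0$. Hence $\Phi_0$ and its twists $\Phi_k$ are fully faithful on $\cA_Z$. For $0\leq l<k\leq n-2$, we get from \eqref{eq:adjunction} and \eqref{eq:key} that
\[
\Hom(\Phi_k(A'),\Phi_l(A))=\Hom(A'\otimes\rho_{k-l},\Phi_0(A))=0 .
\]

\emph{Generation.} Let $\alpha^!$ be the right adjoint of the inclusion $\cA_Z\subset\Db(X)^{\mu_n}$. By \eqref{eq:adjunction}, the functor $\Phi_k\colon\cA_Z\to\AX$ has right adjoint $\alpha^!(-\otimes\rho_{-k})$, so its image is right admissible. By Lemma \ref{lem:formal}, it remains to show that an object $E\in\AX$ lying in every $\Phi_k(\cA_Z)^\perp$ is zero.

By \eqref{eq:adjunction}, such an $E$ lies in $(\cA_Z\otimes\rho_k)^\perp$ for $0\leq k\leq n-2$. By \eqref{eq:testZ}, we have $E_0\simeq\dots\simeq E_{n-1}$, and this complex is right orthogonal to every gap. By \eqref{eq:testX}, it is also right orthogonal to every window. It therefore vanishes by \eqref{eq:tiling}, and $E=0$.
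\end{proof}

\begin{remark}\label{rmk:general}
The category $\cB$ enters only through \eqref{eq:tiling}. The proof applies to any decomposition of that shape with $\cW_0$ and $\cG_0$ right admissible, $\cW_k=\cW_0(kd)$ and $\cG_k=\cG_0(kd)$, if we set $\cA_X=(f^*\cW_0)^\perp$.
\end{remark}

\begin{example}
A smooth quadric threefold $Q$ has a full exceptional collection $\cO_Q,S,\cO_Q(1),\cO_Q(2)$, where $S$ is a twist of the spinor bundle \cite{Kap88}. Let $X\to Q$ be the double cover branched along $Z\in|\cO_Q(4)|$, and let $\cA_X=\langle\cO_X\rangle^\perp$. Take $\cW_0=\langle\cO_Q\rangle$ and $\cG_0=\langle S,\cO_Q(1)\rangle$ in Remark \ref{rmk:general}. Then
\[
\cA_X^{\mu_2}\simeq\langle\Db(Z),\Db(\mathrm{pt}),\Db(\mathrm{pt})\rangle .
\]
Double covers of $Q$ are handled by a separate computation in \cite[Example 3.8]{DJR23}.
\end{example}

\subsection{Comparison to the range \texorpdfstring{$M\geq d$}{M >= d}}
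When $M\geq d$ there are no gaps, and the windows alone generate $\Db(Y)$. Consecutive windows $\cW_k$ and $\cW_{k+1}$ both contain $\cV(kd)$, where $\cV\coloneqq\cB([d,M-1])$ is understood to be zero if $M=d$. The Kuznetsov component of $Z$ is the right orthogonal of $i^*\cB([0,M-d-1])$ in $\Db(Z)$. Twisting by $\cO_Z(d)$ identifies it with
\[
\cK\coloneqq\{G\in\Db(Z)\mid i_*G\in\cV^\perp\}.
\]
The argument above now recovers \cite[Theorem 1.1]{KP17}, including the case of stacks anticipated in \cite[Remark 1.2]{KP17}.

\begin{theorem}[Kuznetsov--Perry]
Let $M\geq d$. Then $\Psi\coloneqq\bL_{f_0^*\cB([0,d-1])}\circ j_{0*}$ is fully faithful on $\cK$, and there is a semiorthogonal decomposition
\[
\AX=\langle\Psi(\cK),\Psi(\cK)\otimes\rho_1,\dots,\Psi(\cK)\otimes\rho_{n-2}\rangle .
\]
\end{theorem}

\begin{proof}
For $G\in\cK$, consider the mutation triangle $f_0^*W\to j_{0*}G\to\Psi(G)$, where $W\in\cB([0,d-1])$. The complex $\Psi(G)_0$ lies in $\cB([0,d-1])^\perp$ by construction. It lies in $\cV^\perp$ because $W$ and $i_*G$ do. Hence it lies in $\cW_0^\perp$. From position $1$ onwards, the chain of $\Psi(G)$ is constant with value $W[1]$, which lies in $\cW_k^\perp$ for $k\geq1$. So $\Psi(G)\in\AX$ by \eqref{eq:testX}. As in \eqref{eq:adjunction}, for $E\in\AX$ and $0\leq k\leq n-2$ we have
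\begin{equation}\label{eq:adjunctionKP}
\Hom(\Psi(G)\otimes\rho_k,E)=\Hom(j_{k*}G,E)=\Hom(G,j_k^!E).
\end{equation}
By Lemma \ref{lem:chain}, we have $j_0^!\Psi(G)\simeq j_0^!j_{0*}G\simeq G$, and $j_k^!\Psi(G)=0$ for $1\leq k\leq n-2$. Together with \eqref{eq:adjunctionKP}, this proves full faithfulness and semiorthogonality.

For $E\in\AX$, both $E_k$ and $E_{k+1}$ lie in $\cV(kd)^\perp$, so $j_k^!E\in\cK$ by Lemma \ref{lem:chain}(2). Thus $j_k^!\colon\AX\to\cK$ is right adjoint to $\Psi(-)\otimes\rho_k$, and each $\Psi(\cK)\otimes\rho_k$ is right admissible. If $E$ is right orthogonal to all of them, then $j_k^!E=0$ for $0\leq k\leq n-2$. The chain of $E$ is then constant and right orthogonal to every window, so $E=0$. Lemma \ref{lem:formal} completes the proof.
\end{proof}

\end{document}
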